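\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\tf}{\tilde f}
\newcommand{\mh}{\tilde m_h}
\newcommand{\muh}{\tilde\mu_h}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Sg}{\Sigma_u}
\newcommand{\Hm}{\mathrm H}
\newcommand{\PCV}{\mathrm{PCV}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\BD}{BD}

\begin{document}

\title[Separation conditions for semi-hyperbolic semigroups]
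{Separation Conditions and Geometric Measures for Semi-hyperbolic Rational Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated semi-hyperbolic rational semigroup, subject to the usual non-degeneracy assumptions, and let $h$ be the zero of its pressure function. We prove that the Julia set has positive $h$-dimensional Hausdorff measure if and only if the open set condition holds, and that the open set can then be chosen to be nice and to meet the Julia set. Thus the theorem of Sumi and Urba\'nski on measures and dimensions holds under the plain open set condition, and under no weaker separation hypothesis. In this situation the absolutely continuous invariant measure has exponential decay of correlations, whatever the relations between the critical orbits. For overlapping semigroups with a weak separation condition, we show that the Julia set is still Ahlfors regular and that its dimension is the critical exponent of the Poincar\'e series. With no separation at all, its Hausdorff, packing and box dimensions coincide, and its Hausdorff measure in that dimension is finite.
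\end{abstract}
\maketitle

\section{Introduction}

Let $f=(f_1,\dots,f_u)$ be a tuple of non-constant rational maps of the Riemann sphere $\oc$. Their finite compositions form the rational semigroup $G=\langle f_1,\dots,f_u\rangle$. Its Fatou set $F(G)$ is the largest open set on which $G$ is a normal family, and its Julia set is $J=J(G)=\oc\setminus F(G)$. The study of these sets goes back to Hinkkanen and Martin \cite{HM} and to Gong and Ren \cite{GR}. One has (see \cite{S1})
\begin{equation}\label{bss}
J=f_1^{-1}(J)\cup\dots\cup f_u^{-1}(J).
\end{equation}
Two things complicate the geometry of $J$: the sets on the right may overlap, and they may contain critical points.

For expanding semigroups with the open set condition, Sumi \cite{S3} proved that the Hausdorff dimension of $J$ is the zero $h$ of the pressure function. Jaerisch and Sumi \cite{JS} obtained dimension formulas for certain non-hyperbolic semigroups by inducing. For general semi-hyperbolic semigroups the basic result is that of Sumi and Urba\'nski \cite[Theorem 1.11]{SU}. It says that $J$ is Ahlfors $h$-regular, and that the associated skew product has a unique $h$-conformal measure and a unique absolutely continuous invariant probability measure, which is exact. Its hypothesis is the \emph{nice} open set condition, which requires in addition that the open set have uniformly positive Lebesgue density at all points of its closure. The memoir of Atnip, Sumi and Urba\'nski \cite{ASU} keeps a condition of this kind in its geometric part. It also proves exponential decay of correlations and limit theorems, for an interval of geometric potentials and without separation, in the class of finely non-recurrent semigroups. That class excludes, among other things, a critical point of the Julia set lying on the orbit of another one.

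In this paper we determine exactly which separation hypothesis the theorem of \cite{SU} needs, and how much of the theorem survives when that hypothesis fails. The plain open set condition turns out to be both sufficient and necessary. Ahlfors regularity persists under a weak separation condition which allows relations between the generators. Equality of the three dimensions needs no separation. We also strengthen exactness to exponential mixing for every semi-hyperbolic semigroup covered by \cite{SU}.

The geometric statements have models in the theory of iterated function systems, where all maps are injective. There the equivalence of the open set condition with positivity of the Hausdorff measure is due to Schief \cite{Sc} for similarities and to Peres, Rams, Simon and Solomyak \cite{PRSS} for conformal maps. Our open set is built in the manner of \cite{Sc}, with the help of an analogue of the neighbor sets of Bandt, Hung and Rao \cite{BHR}. Weak separation was introduced by Lau and Ngai \cite{LN}; see also \cite{Z,LNW}. We compare dimensions by the implicit method of Falconer \cite{F1}. That positive Hausdorff measure forces Ahlfors regularity was shown for self-similar sets in \cite{FF} and for self-conformal sets in \cite{AKT}. For a single rational map, exponential mixing is contained in the work of Przytycki and Rivera-Letelier \cite{PR}.

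Our treatment of critical points differs from that of \cite{SU,ASU}: we neither order them nor follow their orbits. In counting arguments, the contribution of their small neighborhoods is absorbed by an induction on scales (Proposition~\ref{p:reg}). In arguments with measures, we use the fact that pulling back through a critical point cannot substantially decrease a density (Lemma~\ref{l:dens}). Exponential mixing is obtained without inducing, from a rank one splitting of the transfer operator in the spirit of Nummelin \cite{Nu} and of the coupling method of Young \cite{Y}.

We now fix notation, mostly that of \cite{SU}. Distances $d$, open balls $B(x,r)$, diameters, norms of derivatives and the area $l_2$ are spherical. Put $G^*=G\cup\{\mathrm{Id}\}$. For a finite word $\om=\om_1\dots\om_n$ over $\{1,\dots,u\}$ put $|\om|=n$ and $f_\om=f_{\om_n}\circ\dots\circ f_{\om_1}$; the empty word gives the identity. Two words are \emph{comparable} if one extends the other, and an \emph{antichain} is a set of pairwise incomparable words. Let $\PCV$ be the closure of the set of all critical values of all elements of $G$.

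Let $\Sg=\{1,\dots,u\}^{\mathbb N}$, with shift $\sigma$ and cylinders $[\om]$. Two sequences whose longest common initial word has length $n$ are at distance $2^{-n}$, and $\Sg\times\oc$ carries the maximum metric, also denoted by $d$. The skew product is
\[
\tf(\om,z)=(\sigma\om,f_{\om_1}(z)),\qquad |\tf'(\om,z)|=|f_{\om_1}'(z)|,
\]
and $p_2(\om,z)=z$. Its Julia set $J(\tf)$ is the closure of the set of those $(\om,z)$ for which $(f_{\om|_n})_{n\ge1}$ is normal in no neighborhood of $z$. A Borel probability measure $\tilde\nu$ on $J(\tf)$ is \emph{$t$-conformal} if $\tilde\nu(\tf(A))=\int_A|\tf'|^t\,d\tilde\nu$ for all Borel sets $A$ on which $\tf$ is injective.

Counting preimages with multiplicity, and reading $0^{-t}$ as $\infty$ for $t>0$, put
\begin{gather*}
P_z(t)=\limsup_{n\to\infty}\frac1n\log\sum_{|\om|=n}\sum_{f_\om(x)=z}|f_\om'(x)|^{-t},\\
T_f(z,t)=\sum_{|\om|\ge1}\sum_{f_\om(x)=z}|f_\om'(x)|^{-t},\qquad
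S_G(z,t)=\sum_{g\in G}\sum_{g(x)=z}|g'(x)|^{-t}.
\end{gather*}
Let $T_f(z)$ and $S_G(z)$ be the infima of those $t\ge0$ for which the respective series converge, and let $t_0(f)=\inf_{z\in\oc}T_f(z)$ and $s_0(G)=\inf_{z\in\oc}S_G(z)$.

We write $\HD,\PD,\BD$ for the Hausdorff, packing and box dimensions, and $\Hm^t,\Pi^t$ for the Hausdorff and packing measures. The notation $A\preceq B$ means $A\le CB$ with a constant $C>0$, and $A\asymp B$ means $A\preceq B\preceq A$. The set $J$ is (Ahlfors) \emph{$t$-regular} if it carries a measure $\nu$ with $\nu(B(x,r))\asymp r^t$ for $x\in J$ and $0<r\le1$. In that case $\Hm^t|_J\asymp\Pi^t|_J\asymp\nu$; see \cite[Chapter 6]{Ma}.

\begin{dfn}\label{d:sh}
The semigroup $G$ is \emph{semi-hyperbolic} if there are $N\ge1$ and $\delta_0>0$ such that, whenever $y\in J$ and $g\in G$, the map $g$ has degree at most $N$ on every component of $g^{-1}(B(y,\delta_0))$.
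\end{dfn}

\begin{dfn}
The tuple $f$ satisfies the \emph{open set condition} with a non-empty open set $U$ if $f_1^{-1}(U),\dots,f_u^{-1}(U)$ are pairwise disjoint subsets of $U$. It satisfies the \emph{nice open set condition} with $U$ if moreover $l_2(U\cap B(x,r))\succeq r^2$ for $x\in\overline U$ and $0<r\le1$.
\end{dfn}

\begin{dfn}\label{d:wsc}
For a domain (a non-empty connected open set) $D\subset\oc$ and $0<a<b$, let
\[
G(D;a,b)=\{g\in G^*: g(D)\cap J\ne\emptyset,\ a\le\diam g(D)<b\}.
\]
The semigroup $G$ satisfies the \emph{weak separation condition} if there is $b>0$ such that $\sup_D\#G(D;a,b)<\infty$ for every $a\in(0,b)$.
\end{dfn}

This last condition counts maps rather than words, so it does not depend on the generators. The following is in force throughout the paper.

\medskip\noindent\textbf{Assumption $(*)$.} The semigroup $G$ is semi-hyperbolic, it contains a map of degree at least two, all its M\"obius elements are loxodromic, and either $u=1$ or $F(G)\neq\emptyset$.

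\medskip
The first three requirements are those of \cite[Theorem 1.11]{SU}. The last one is automatic under the open set condition. Indeed, $\oc\setminus\overline U$ is then forward invariant, so $J\subset\overline U$ by Montel's theorem. If $u\ge2$ and $J=\oc$, the sets $f_1^{-1}(U)$ and $f_2^{-1}(U)$ would be open, dense and disjoint.

Our main result is as follows.

\begin{thm}\label{main}
Suppose that $(*)$ holds, and put $s=\HD(J)$.
\begin{itemize}
\item[(a)] The set $J\cap\PCV$ is nowhere dense in $J$. For each $t\ge0$, the function $z\mapsto P_z(t)$ has a constant value $P(t)$ on a neighborhood of $J\setminus\PCV$. The function $P$ has a unique zero $h$. For $z\in J\setminus\PCV$ we have $T_f(z)=t_0(f)=h$ and $S_G(z)=s_0(G)$.
\item[(b)] $0<s=\PD(J)=\BD(J)\le s_0(G)\le h$ and $\Hm^s(J)<\infty$. Moreover, $\Hm^s(J)>0$ if and only if $J$ is $s$-regular.
\item[(c)] If $G$ satisfies the weak separation condition, then $s=s_0(G)$ and $J$ is $s$-regular. In particular $0<\Hm^s(J),\Pi^s(J)<\infty$.
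\item[(d)] The following are equivalent.
\begin{itemize}
\item[(i)] $f$ satisfies the open set condition.
\item[(ii)] $G$ satisfies the weak separation condition and $\om\mapsto f_\om$ is injective.
\item[(iii)] $J$ is $h$-regular.
\item[(iv)] $\Hm^h(J)>0$.
\item[(v)] $f$ satisfies the nice open set condition with a set $U$ which meets $J$.
\end{itemize}
\end{itemize}
If the conditions in \textup{(d)} hold, then $s=s_0(G)=h$, and we also have the following.
\begin{itemize}
\item[(e)] There is exactly one $h$-conformal measure $\mh$. Its projection $m_h=\mh\circ p_2^{-1}$ equals the normalization of $\Hm^h|_J$, and also that of $\Pi^h|_J$.
\item[(f)] There is exactly one $\tf$-invariant Borel probability measure $\muh$ absolutely continuous with respect to $\mh$. It is equivalent to $\mh$ and exact.
\item[(g)] For every $\alpha\in(0,1]$ there are $C>0$ and $\theta\in(0,1)$ such that
\[
\Bigl|\int\varphi\cdot\psi\circ\tf^n\,d\muh-\int\varphi\,d\muh\int\psi\,d\muh\Bigr|
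\le C\theta^n\|\varphi\|_\alpha\|\psi\|_\infty
\]
for all $n\ge0$, all $\alpha$-H\"older $\varphi:J(\tf)\to\mathbb R$ and all bounded measurable $\psi$. Here $\|\varphi\|_\alpha$ is the sum of the supremum norm and the H\"older constant. Every such $\varphi$ satisfies the central limit theorem, possibly with variance zero.
\end{itemize}
\end{thm}

Item (a) is proved in Section~\ref{s:basic}, items (b) and (c) in Section~\ref{s:dim}, item (d) in Section~\ref{s:osc}, and items (e)--(g) in Sections~\ref{s:conf} and~\ref{s:inv}. Once (i)$\Rightarrow$(v) is known, (f) and the first assertion of (e) can also be read off from \cite{SU}; we include short independent proofs. Section~\ref{s:ex} contains a semigroup to which (c) applies although no system of generators satisfies the open set condition, and a semigroup to which (g) applies although it is not finely non-recurrent.

\section{Preliminaries}

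\subsection{Shrinking and Distortion}

A \emph{pull-back} of a domain $B$ is a component of $g^{-1}(B)$, where $g\in G^*$. It is mapped by $g$ onto $B$, and by \eqref{bss} it meets $J$ if $B$ does. A pull-back of a pull-back of $B$ is a pull-back of $B$. We denote by $\Comp(x,g,r)$ the component of $g^{-1}(B(g(x),r))$ containing $x$. We rely on the following known result.

\begin{thm}\label{t:shrink}
There are $R_0>0$, $C_0\geq1$ and $\lambda\in[1/2,1)$ such that, for all $y\in J$ and all words $\om$, every component of $f_\om^{-1}(B(y,R_0))$ is simply connected and has diameter at most $C_0\lambda^{|\om|}$.
\end{thm}

If $F(G)\ne\emptyset$, this is a theorem of Sumi \cite{S2}, in the form stated in \cite[Theorem 3.3]{SU}. If $u=1$, the diameter bound holds for all topological Collet--Eckmann maps \cite{PRS}, and these include the semi-hyperbolic ones. Simple connectivity then follows by induction on $|\om|$, because for small $R_0$ each pull-back contains at most one critical value of $f_1$.

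Pull-backs of $B(y,r)$, for $y\in J$ and $r\le R_0$, are simply connected by the maximum principle. Their diameters tend to $0$ uniformly as $r\to0$, since by Theorem~\ref{t:shrink} only finitely many words need to be considered. Fix $R\in(0,1/8)$ with $2R\le\min\{R_0,\delta_0\}$ such that all pull-backs of the balls $B(y,2R)$, $y\in J$, have diameter at most $1$. Any smaller $R$ would do as well. Whenever the weak separation condition is assumed, we take $R\le b$. Let $L\ge2$ be a common Lipschitz constant of the generators.

The first two items of the next lemma are the standard distortion estimates for maps of bounded degree; compare \cite{CJY,S2}.

\begin{lem}\label{l:dist}
There are constants $K\ge1$ and $K_\e\ge1$, $\e>0$, such that the following hold for $V=\Comp(x,g,r)$ whenever $g\in G^*$, $g(x)\in J$ and $0<r\le R$.
\begin{itemize}
\item[(a)] $g|_V$ is Lipschitz with constant $Kr/\diam V$.
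\item[(b)] $B(x,K^{-1}\diam V)\subset V$.
\item[(c)] For each $\e>0$, the set $V$ is the union of at most $N$ sets of diameter at most $\e\diam V$ and of at most $K_\e$ sets on each of which
\[
d(g(z),g(w))\ge\frac{r\,d(z,w)}{K_\e\diam V}.
\]
\end{itemize}
\end{lem}

\begin{proof}
After rotations in the source and the target, $x=g(x)=0$. Then $V'=\Comp(0,g,2r)$ and $B(0,2r)=\{|z|<\tan r\}$ lie in the unit disk $\mathbb D$, where the spherical and Euclidean metrics are comparable. Let $\psi:\mathbb D\to V'$ be a Riemann map with $\psi(0)=0$. Then $\beta=(g\circ\psi)/\tan r$ is a Blaschke product of degree at most $N$ with $\beta(0)=0$. The set $\psi^{-1}(V)$ is the component containing $0$ of $\{|\beta|<\tan(r/2)/\tan r\}$, and this last ratio lies in $[1/3,1/2]$.

By the Schwarz lemma, $\psi^{-1}(V)\supset\{|\zeta|<1/3\}$. Wherever $|\beta|<1/2$, some Blaschke factor has modulus less than $2^{-1/N}$. So the connected set $\psi^{-1}(V)$ is covered by $N$ hyperbolic disks of a fixed radius, and hence lies in $Q=\{|\zeta|\le\kappa\}$ for some $\kappa=\kappa(N)<1$. By Koebe's distortion theorem,
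\[
d(\psi(\zeta),\psi(\zeta'))\asymp|\psi'(0)|\,|\zeta-\zeta'|\quad(\zeta,\zeta'\in Q),\qquad \diam V\asymp|\psi'(0)|.
\]
Now (a) follows from the bound $|\beta'|\le(1-\kappa)^{-1}$ on $Q$, and (b) from Koebe's one-quarter theorem.

The Blaschke products of degree at most $N$ which vanish at $0$ form a family of non-constant maps, compact for locally uniform convergence in $\mathbb D$. (A factor whose zero escapes to the circle tends, along a subsequence, to a unimodular constant.) By Hurwitz's theorem, for each $\e'>0$ there is therefore $\eta>0$, independent of $\beta$, such that $|\beta'|\ge\eta$ on the set $Q'$ of points of $Q$ at distance at least $\e'$ from the critical points of $\beta$ in $\mathbb D$. There are fewer than $N$ such critical points. Since $\beta''$ is uniformly bounded on the convex set $Q$, we can split $Q'$ into a number of pieces bounded in terms of $\e'$, on each of which $|\beta(\zeta)-\beta(\zeta')|\ge\frac\eta2|\zeta-\zeta'|$. Taking for $\e'$ a small multiple of $\e$ and applying $\psi$, we obtain (c).
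\end{proof}

\subsection{Passing to the Large Scale}

\begin{lem}\label{l:mag}
Let $D$ be a domain and let $x\in D$.
\begin{itemize}
\item[(a)] If $f_\om(x)\in J$ and $\diam f_\om(D)<R$, then $\om$ has an extension $\om'$, possibly equal to $\om$, with $f_{\om'}(x)\in J$ and $f_{\om'}\in G(D;R/L,R)$.
\item[(b)] If $g\in G(D;a,R)$ and $g(x)\in J$, then $V=\Comp(x,g,R)$ contains $D$, and $\diam V\le KRa^{-1}\diam D$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{bss} we can append letters to $\om$ indefinitely while keeping the image of $x$ in $J$. As long as the image of $D$ has diameter less than $R$, the set $D$ lies in the corresponding pull-back of a ball of radius $R$ centered in $J$. By Theorem~\ref{t:shrink} this cannot go on forever. Stopping one step before the diameter first reaches $R$ gives (a). In (b), the inclusion holds because $D$ is connected, and Lemma~\ref{l:dist}(a) gives $a\le KR\diam D/\diam V$.
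\end{proof}

\section{Basic Properties of Semi-hyperbolic Rational Semigroups}\label{s:basic}

No separation is assumed in this section. Fix $g_0\in G$ of degree at least two, and let $E_0$ be its exceptional set. Points of $E_0$ are totally ramified values of all iterates of $g_0$, so $E_0\cap J=\emptyset$ by Definition~\ref{d:sh}. Note also that $J\supset J(g_0)$ is infinite.

\begin{lem}\label{l:exact}
If $W$ is an open set meeting $J$ and $X\subset\oc\setminus E_0$ is compact, then $g(W)\supset X$ for some $g\in G$. Moreover, there is $q\ge1$ with $C_0\lambda^q<R/2$ such that for every $y\in J$ some word $\tau$ of length $q$ satisfies $f_\tau(B(y,R/2))\supset J$.
\end{lem}

\begin{proof}
By Montel's theorem $\gamma(W)$ meets $J(g_0)$ for some $\gamma\in G$. Then $g_0^n(\gamma(W))\supset X$ for large $n$, by the classical blow-up property of Julia sets (see \cite{Be}). For the second assertion, apply the first with $X=J$ to finitely many balls of radius $R/4$ centered in $J$ and covering $J$. The resulting words can be extended at will, because $f_j(J)\supset J$ for all $j$.
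\end{proof}

\begin{lem}\label{l:blow}
There is $c>0$ such that for all $x\in J$ and $0<r\le1$ there are a non-empty word $\om$ and a domain $W\subset B(x,r)$ with the following properties.
\begin{itemize}
\item[(a)] $f_\om|_W$ is Lipschitz with constant $1/(cr)$.
\item[(b)] Every $y\in J$ has an $f_\om$-preimage $x'\in W\cap J$ such that
\[
B(x',cr\rho)\subset\Comp(x',f_\om,\rho)\subset W\qquad(0<\rho\le R).
\]
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:mag} to the empty word and $D=B(x,Rr/(4KL))$. We get a word $\om'$ such that $y_0=f_{\om'}(x)\in J$ and $W=\Comp(x,f_{\om'},R)$ satisfies $r\preceq\diam W<r$. Let $\tau$ be the word given for $y_0$ by Lemma~\ref{l:exact}, and put $\om=\om'\tau$. Then (a) follows from Lemma~\ref{l:dist}(a).

Given $y\in J$, choose $y'\in B(y_0,R/2)$ with $f_\tau(y')=y$, and then $x'\in W$ with $f_{\om'}(x')=y'$. Since $C_0\lambda^q<R/2$, we have $\Comp(y',f_\tau,R)\subset B(y_0,R)$, and so $\Comp(x',f_\om,R)\subset W$. The set $\Comp(x',f_\om,\rho)$ is mapped onto $B(y,\rho)$, so its diameter is $\succeq r\rho$ by (a). Lemma~\ref{l:dist}(b) completes the proof.
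\end{proof}

\begin{lem}\label{l:nd}
If $Z$ is closed, $f_j(Z)\subset Z$ for all $j$, and $J\not\subset Z$, then $Z\cap J$ is nowhere dense in $J$. This applies to $Z=\PCV$.
\end{lem}

\begin{proof}
If $W$ is open and $\emptyset\ne W\cap J\subset Z$, then Lemma~\ref{l:exact} and \eqref{bss} give $g\in G$ with $J\subset g(W\cap J)\subset Z$. This proves the first assertion.

The set $\PCV$ is closed and forward invariant. Suppose that $J\subset\PCV$. Then every domain meeting $J$ has a pull-back which covers it with degree at least two. Starting with a ball $B(y,R)$, $y\in J$, and repeating this $k$ times, we get a pull-back of degree at least $2^k$. This is impossible when $2^k>N$.
\end{proof}

Let $\xi\in J\setminus\PCV$, and let $0<\rho\le R/4$ be such that $B(\xi,4\rho)\cap\PCV=\emptyset$. We call $B(\xi,\rho)$ a \emph{base ball}. All inverse branches $\phi$ of all the maps $f_\om$ are defined on $B(\xi,4\rho)$ and have images of diameter at most $1$. Koebe's theorems and Theorem~\ref{t:shrink} give, for $z,w\in B(\xi,2\rho)$,
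\begin{equation}\label{koebe}
\begin{gathered}
d(\phi(z),\phi(w))\asymp|\phi'(\xi)|\,d(z,w),\qquad
\bigl|\log|\phi'(z)|-\log|\phi'(w)|\bigr|\preceq d(z,w),\\
L^{-|\om|}\le|\phi'(\xi)|\preceq\lambda^{|\om|},\\
\phi(B(z,t))\supset B(\phi(z),c_0|\phi'(\xi)|t)\quad\text{if }B(z,t)\subset B(\xi,2\rho).
\end{gathered}
\end{equation}
The constants, including $c_0>0$, may depend on the base ball but not on $\om$ or $\phi$. We shall also use the following observation:
\begin{equation}\label{fin}
\text{for }g\in G^*,\text{ the map }G^*\ni\gamma\mapsto g\circ\gamma\text{ is at most }\deg(g)\text{-to-one}.
\end{equation}
Indeed, finitely many distinct rational maps take distinct values at a generic point.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)}]
Nowhere density is Lemma~\ref{l:nd}. Let $B(\xi,\rho)$ be a base ball. By \eqref{koebe}, the quantities $P_w(t)$, $T_f(w)$ and $S_G(w)$ do not depend on $w\in B(\xi,\rho)$. By Lemma~\ref{l:exact}, any $z\notin E_0$ equals $f_\tau(w)$ for some such $w$ and some word $\tau$. A preimage of $w$ under $\gamma$ is a preimage of $z$ under $f_\tau\circ\gamma$, and $|(f_\tau\circ\gamma)'|\le L^{|\tau|}|\gamma'|$. Using the injectivity of $\om\mapsto\om\tau$ and \eqref{fin}, we get
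\[
P_z(t)\ge P_\xi(t),\qquad T_f(z)\ge T_f(\xi),\qquad S_G(z)\ge S_G(\xi).
\]
By symmetry these are equalities when $z\in J\setminus\PCV$. A point $z\in E_0$ is a critical value of $g_0$, so $T_f(z)=S_G(z)=\infty$. Thus $P(t)$ is well defined, $t_0(f)=T_f(\xi)$ and $s_0(G)=S_G(\xi)$.

Finally, $P(0)=\log\sum_j\deg f_j>0$, and for $t<t'$ the second line of \eqref{koebe} gives
\[
-(t'-t)\log L\le P(t')-P(t)\le(t'-t)\log\lambda.
\]
So $P$ has a unique zero $h>0$, and $T_f(\xi)=h$ by the root test.
\end{proof}

\section{Dimensions and Geometric Measures}\label{s:dim}

\subsection{Covering Numbers}

Let $n(E,r)$ be the least number of sets of diameter at most $r$ needed to cover $E$, and let $M(r)=n(J,r)$. The number $n(E,r)$ is comparable to the cardinality of any maximal $r$-separated subset of $E$, and $n(E,r/k)\preceq k^2n(E,r)$ for $k\ge1$. We use both facts without comment. In Lemma~\ref{l:blow} we have $f_\om(W\cap J)\supset J$, and therefore
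\begin{equation}\label{low}
n(J\cap B(x,r),tr)\succeq M(t)\qquad(x\in J,\ 0<r,t\le1).
\end{equation}
Summing over the points $x$ of a maximal $4r$-separated subset of $J$, we obtain
\begin{equation}\label{super}
M(rt)\succeq M(r)M(t)\qquad(0<r,t\le1).
\end{equation}

\begin{prop}\label{p:dim}
We have $M(r)\preceq r^{-s}$ for $0<r\le1$. Consequently $0<s=\PD(J)=\BD(J)$ and $\Hm^s(J)<\infty$. Moreover $s\le s_0(G)\le h$, and $s=s_0(G)$ under the weak separation condition.
\end{prop}

\begin{proof}
Fix a base ball $B_0=B(\xi,\rho)$ and let $r<\rho/2$ be small. By \eqref{low} there are $3r$-separated points $x_1,\dots,x_k\in J\cap B(\xi,\rho/2)$ with $k\succeq M(r)$. Lemma~\ref{l:blow}, with $y=\xi$, provides inverse branches $\phi_1,\dots,\phi_k$ of elements of $G$ such that
\[
\phi_i(B(\xi,4\rho))\subset B(x_i,r),\qquad d(\phi_i(z),\phi_i(w))\ge cr\,d(z,w).
\]
By \eqref{koebe}, for small $r$ these are contractions of $\overline{B_0}$ into itself. Their images are disjoint, and they map $J\cap\overline{B_0}$ into itself. So their attractor lies in $J$, and it has Hausdorff dimension at least $\log k/\log(1/(cr))$ by \cite[Proposition 9.7]{F2}. Hence $M(r)\preceq k\le(cr)^{-s}$. It follows that $\Hm^s(J)<\infty$ and that the upper box dimension is at most $s$, so the three dimensions agree. As $J$ is infinite, $M(r)\to\infty$ when $r\to0$, and so $s>0$.

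The same branches show that $S_G(\xi,t)\succeq M(r)r^t$ for all small $r$. This gives $s\le s_0(G)$, an inequality known from \cite{S2}. The inequality $s_0(G)\le h$ follows from $S_G(\xi,t)\le T_f(\xi,t)$.

Now assume weak separation. For $r\le1$ we count the pairs $(g,x)$ with $g\in G$, $g(x)=\xi$ and $r/2<|g'(x)|^{-1}\le r$. Cover $J$ by $\preceq M(r)$ balls $D$ of radius $\e r$, where $\e$ is a small constant. If $x\in D$, then \eqref{koebe} shows that $D\subset\phi(B_0)$, where $\phi$ is the inverse branch of $g$ sending $\xi$ to $x$. It also shows that $g\in G(D;a,R)$ for a constant $a>0$. As $g$ is injective on $D$, the point $x$ is determined by $g$ and $D$. So the number of pairs is $\preceq M(r)\preceq r^{-s}$. Only finitely many pairs have $|g'(x)|<1$. Summing over $r=2^{-n}$, we find that $S_G(\xi,t)<\infty$ for all $t>s$.
\end{proof}

\begin{prop}\label{p:reg}
If $G$ satisfies the weak separation condition, then $J$ is $s$-regular.
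\end{prop}

\begin{proof}
Let $k_0=\sup_D\#G(D;R/L,R)$. For $0<t\le1$ put
\[
A(t)=\sup\{n(J\cap D,t\diam D): D\text{ is a domain},\ \diam D<R\}.
\]
Clearly $A(t)\preceq t^{-2}$. We claim that for each $\e\in(0,1)$ there is $C_\e$ such that
\begin{equation}\label{rec}
A(t)\le C_\e M(t)+k_0N\,A(t/\e)\qquad(0<t\le\e).
\end{equation}
Let $\diam D<R$. By Lemma~\ref{l:mag}(a), the set $J\cap D$ is the union of the at most $k_0$ sets $D\cap g^{-1}(J)$, $g\in G(D;R/L,R)$. Fix such a $g$, and let $V\supset D$ be as in Lemma~\ref{l:mag}(b), so that $\diam V\le KL\diam D$. Apply Lemma~\ref{l:dist}(c) with $\e/(3KL)$ in place of $\e$. It shows that $D$ is covered by at most $N$ balls of diameter $\e\diam D$, and by a number, bounded in terms of $\e$, of sets $E$ on which
\[
d(g(z),g(w))\ge c_\e\,d(z,w)/\diam D,
\]
where $c_\e>0$. The part of $J$ in each of the balls is covered by $A(t/\e)$ sets of diameter at most $t\diam D$. Each set $E\cap g^{-1}(J)$ is covered by $M(c_\e t)$ such sets, as we see by pulling back a cover of $J$. This proves \eqref{rec}.

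The coefficient $k_0N$ does not depend on $\e$, while $M(\e)\to\infty$ as $\e\to0$. By \eqref{super} we can thus fix $\e$ so that $M(t)\ge2k_0N\,M(t/\e)$ for all $t\le\e$. Then
\[
\frac{A(t)}{M(t)}\le C_\e+\frac12\,\frac{A(t/\e)}{M(t/\e)}\qquad(0<t\le\e).
\]
Since $A/M$ is bounded on $(\e,1]$, induction shows that it is bounded on $(0,1]$. A ball of radius $r\le1$ is covered by a bounded number of balls of diameter $Rr/2$. Together with \eqref{low}, this yields
\begin{equation}\label{hom}
n(J\cap B(x,r),tr)\asymp M(t)\qquad(x\in J,\ 0<r,t\le1).
\end{equation}
In particular $M(rt)\le CM(r)M(t)$ with a constant $C\ge1$, so $M(t^n)\le(CM(t))^n$. Taking $n$-th roots and using $\BD(J)=s$, we get $CM(t)\ge t^{-s}$. By Proposition~\ref{p:dim}, therefore, $M(t)\asymp t^{-s}$.

Let $X_\delta$ be a maximal $\delta$-separated subset of $J$. By \eqref{hom}, $\#(X_\delta\cap B(x,r))\asymp(r/\delta)^s$ for $x\in J$ and $2\delta\le r\le1$. Hence any weak limit $\nu$, as $\delta\to0$, of the normalized counting measures on $X_\delta$ satisfies $\nu(B(x,r))\asymp r^s$.
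\end{proof}

\subsection{Subconformal Measures}

Let $t>0$. Adapting a notion from \cite{S2}, we call a non-zero finite Borel measure $\nu$ carried by $J$ \emph{$t$-subconformal} if
\[
\nu(g(W))\le\sup_W|g'|^t\,\nu(W)\qquad\text{for all }g\in G^*\text{ and all open }W.
\]
Since $g(W)\cap J\subset g(W\cap J)$, the measure $\Hm^t|_J$ is $t$-subconformal whenever it is non-zero and finite.

\begin{lem}\label{l:dens}
Let $\nu$ be $t$-subconformal.
\begin{itemize}
\item[(a)] $\nu(B(x,r))\succeq r^t$ for $x\in J$ and $0<r\le1$. In particular $\Hm^t(J)<\infty$.
\end{itemize}
If in addition $\Hm^t(J)>0$, then the following hold.
\begin{itemize}
\item[(b)] For $y\in J$, $0<\rho\le R$ and $\delta>0$, the union $O$ of all pull-backs of $B(y,\rho)$ of diameter less than $\delta$ satisfies $\Hm^t(J\setminus O)=0$.
\item[(c)] $\nu(B(y,\rho))\preceq\rho^t$ for all $y\in J$ and $\rho>0$.
\end{itemize}
\end{lem}

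\begin{proof}
Lemma~\ref{l:blow} gives $\nu(J)\le(cr)^{-t}\nu(B(x,r))$. This implies $M(r)\preceq r^{-t}$, and (a) follows.

If $\Hm^t(J)>0$, then (a) applies also to the measure $\Hm^t|_J$. Let $x\in J$ and let $r$ be small. By Lemma~\ref{l:blow}(b), the set $O\cap B(x,r)$ contains a ball of radius $cr\rho$ centered in $J$. Therefore
\[
\liminf_{r\to0}r^{-t}\,\Hm^t(J\cap O\cap B(x,r))>0\qquad\text{for every }x\in J.
\]
But a Borel set of finite $\Hm^t$-measure has $t$-dimensional density zero at $\Hm^t$-almost every point of its complement \cite[Theorem 6.2]{Ma}. This proves (b).

For (c) we may assume that $\rho\le R$. Put $\Theta=\rho^{-t}\nu(B(y,\rho))>0$. By Lemma~\ref{l:dist}(a) and subconformality, every pull-back $V$ of $B(y,\rho)$, univalent or not, satisfies
\[
(\diam V)^t\le K^t\Theta^{-1}\nu(V).
\]
By the $5r$-covering argument, among the pull-backs of diameter less than $\delta$ there are pairwise disjoint ones $V_1,V_2,\dots$ such that $O$ is covered by sets of diameters at most $5\diam V_k$. In view of (b), letting $\delta\to0$ gives $\Hm^t(J)\le(5K)^t\Theta^{-1}\nu(J)$. This bounds $\Theta$ independently of $y$ and $\rho$.
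\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)} and \textup{(c)}]
If $\Hm^s(J)>0$, then $\Hm^s|_J$ is finite by Proposition~\ref{p:dim}, and Lemma~\ref{l:dens} applied to it shows that $J$ is $s$-regular. The converse is clear. The remaining assertions are Propositions~\ref{p:dim} and~\ref{p:reg}.
\end{proof}

\section{The Open Set Condition; Sufficiency and Necessity}\label{s:osc}

\subsection{Sufficiency}

We measure the area of the open set only in balls of the fixed radius $R$. This is why no density assumption is needed.

\begin{lem}\label{l:area}
Let $O$ be an open set which meets $B(y,R)$ for every $y\in J$, and let $0<a<R$. There is $C>0$ such that, for every domain $D$, if no point lies in more than $k$ of the sets $g^{-1}(O)$, $g\in G(D;a,R)$, then $\#G(D;a,R)\le Ck$.
\end{lem}

\begin{proof}
The function $y\mapsto l_2(O\cap B(y,R))$ is continuous and positive on $J$, so it has a lower bound $c_1>0$. For $g\in G(D;a,R)$ let $V_g\supset D$ be as in Lemma~\ref{l:mag}(b). By Lemma~\ref{l:dist}(a),
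\[
c_1\le(KR/\diam D)^2\,l_2(V_g\cap g^{-1}(O)).
\]
All the sets $V_g$ lie within distance $KRa^{-1}\diam D$ of any given point of $D$. Summing over $g$ and comparing areas proves the lemma.
\end{proof}

\begin{prop}\label{p:suff}
If $f$ satisfies the open set condition, then $\om\mapsto f_\om$ is injective and $G$ satisfies the weak separation condition.
\end{prop}

\begin{proof}
For incomparable words $\om$ and $\om'$, the non-empty sets $f_\om^{-1}(U)$ and $f_{\om'}^{-1}(U)$ are disjoint, so $f_\om\ne f_{\om'}$. An equality $f_{\om\tau}=f_\om$ with $\tau$ non-empty would give $f_\tau=\mathrm{Id}$, contrary to Theorem~\ref{t:shrink}. This proves injectivity.

If both $f_\om$ and $f_{\om\tau}$ belong to $G(D;a,R)$, then $f_\om(D)$ lies in a component of $f_\tau^{-1}(B(y,R))$ for some $y\in J$. Hence $a\le C_0\lambda^{|\tau|}$, and $|\tau|$ is bounded in terms of $a$. The words $\om$ for which $f_\om^{-1}(U)$ contains a given point are pairwise comparable. So the number of those with $f_\om\in G(D;a,R)$ is bounded in terms of $a$. Since $J\subset\overline U$, Lemma~\ref{l:area} applies with $O=U$.
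\end{proof}

\subsection{Necessity}

We start with a construction of Patterson--Sullivan type, which needs no separation. Given a measure $\nu$ on $J$ and a word $\om$, define a measure $\nu_\om$ by
\[
\nu_\om(A)=\int\sum_{x\in A,\ f_\om(x)=y}|f_\om'(x)|^{-h}\,d\nu(y).
\]
Directly from this formula,
\begin{equation}\label{nuom}
\nu(f_\om(W))\le\sup_W|f_\om'|^h\,\nu_\om(W)\qquad\text{for open }W.
\end{equation}

\begin{lem}\label{l:ps}
There is a Borel probability measure $\nu$ on $J$ such that $\sum_{\om\in\cA}\nu_\om\le\nu$ for every finite antichain $\cA$. In particular $\nu$ is $h$-subconformal.
\end{lem}

\begin{proof}
Fix $\xi\in J\setminus\PCV$. For $t>h$ let $\nu^t$ be the normalization of the finite measure $\sum_{|\om|\ge0}\sum_{f_\om(x)=\xi}|f_\om'(x)|^{-t}\delta_x$. For every continuous $\varphi\ge0$ and every $k\ge1$,
\[
\int\sum_{j=1}^u\sum_{f_j(x)=y}\min\{k,|f_j'(x)|^{-t}\}\,\varphi(x)\,d\nu^t(y)\le\int\varphi\,d\nu^t.
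\]
As preimages are counted with multiplicity, the integrand on the left is jointly continuous in $(t,y)$. Let $\nu$ be a weak limit of $\nu^t$ along a sequence $t\searrow h$. Passing to the limit and then letting $k\to\infty$, we get $\sum_j\nu_j\le\nu$.

Integrating the function $z\mapsto\sum_{x\in A,\,f_\om(x)=z}|f_\om'(x)|^{-h}$ against both sides and using the chain rule, we obtain $\sum_j\nu_{\om j}\le\nu_\om$ for all $\om$. The inequality for $\cA$ follows by induction on the maximal length of its words. Subconformality follows from \eqref{nuom}.
\end{proof}

\begin{lem}\label{l:branch}
Suppose that $\Hm^h(J)>0$. Then there is $k_1$ with the following property. If $D$ is a domain and $\cA$ is an antichain such that $f_\om(D)\cap J\ne\emptyset$ and $\diam f_\om(D)<R$ for all $\om\in\cA$, then $\#\cA\le k_1$.
\end{lem}

\begin{proof}
We may assume that $\cA$ is finite and non-empty. Then $D$ contains a point $x_0\in J$. Extensions of incomparable words are incomparable, so by Lemma~\ref{l:mag}(a) we may also assume that $f_\om\in G(D;R/L,R)$ for all $\om\in\cA$. Put $r=\diam D$, and let $V_\om$ be as in Lemma~\ref{l:mag}(b). Then $D\subset V_\om\subset B(x_0,2KLr)$.

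Let $\nu$ be the measure of Lemma~\ref{l:ps}. The set $f_\om(V_\om)$ is a ball of radius $R$ centered in $J$. So \eqref{nuom}, Lemma~\ref{l:dist}(a) and Lemma~\ref{l:dens}(a) give $\nu_\om(V_\om)\succeq r^h$. By Lemmas~\ref{l:ps} and~\ref{l:dens}(c),
\[
r^h\,\#\cA\preceq\sum_{\om\in\cA}\nu_\om(B(x_0,2KLr))\le\nu(B(x_0,2KLr))\preceq r^h.\qedhere
\]
\end{proof}

Overlaps are recorded by the set
\[
Z=\bigcup\bigl\{f_\tau(f_j^{-1}(J)):|\tau|\ge1,\ j\ne\tau_1\bigr\}.
\]
We treat it as we treated the postcritical set in Lemma~\ref{l:nd}, with the bound $k_1$ in place of the degree bound $N$.

\begin{lem}\label{l:Z}
If $\Hm^h(J)>0$, then $\overline Z\cap J$ is nowhere dense in $J$.
\end{lem}

\begin{proof}
The set $\overline Z$ is forward invariant. By Lemma~\ref{l:nd} it is enough to rule out $J\subset\overline Z$, so suppose that this inclusion holds. Let $D_0$ be a ball centered in $J$, so small that all its pull-backs have diameter less than $R/L$. We construct pull-backs $D_1,D_2,\dots$ of $D_0$ inductively. The domain $D_{l-1}$ meets $J$, hence it meets $Z$. So there are a non-empty word $\tau^l$, a letter $j_l$ different from the first letter of $\tau^l$, and a point $z_l$, such that
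\[
f_{\tau^l}(z_l)\in D_{l-1},\qquad f_{j_l}(z_l)\in J.
\]
Let $D_l$ be the component of $f_{\tau^l}^{-1}(D_{l-1})$ containing $z_l$.

Take $k>k_1$ and consider the words
\[
\om^l=\tau^k\tau^{k-1}\cdots\tau^{l+1}j_l\qquad(1\le l\le k),
\]
where $\om^k=j_k$. They form an antichain: if $l<l'$, then $\om^l$ has the first letter of $\tau^{l'}$ in the position where $\om^{l'}$ has $j_{l'}$. The set $f_{\om^l}(D_k)=f_{j_l}(D_l)$ meets $J$ and has diameter less than $R$. This contradicts Lemma~\ref{l:branch}.
\end{proof}

\begin{prop}\label{p:nec}
If $\Hm^h(J)>0$, then $f$ satisfies the nice open set condition with a set $U$ which meets $J$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:nd} and~\ref{l:Z} there is a base ball $B(\xi,\rho)$ disjoint from $Z$. For a small $\e\in(0,1)$ put
\[
B=B(\xi,\e\rho),\qquad U=\bigcup_{g\in G^*}g^{-1}(B).
\]
Then $U$ is open, $\xi\in U\cap J$, and $f_i^{-1}(U)=\bigcup_{\om_1=i}f_\om^{-1}(B)\subset U$.

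Suppose that $f_i^{-1}(U)$ meets $f_j^{-1}(U)$, where $i\ne j$. Then $\phi(B)\cap\psi(B)\ne\emptyset$ for some inverse branches $\phi$ of $f_\om$ and $\psi$ of $f_\tau$, with $\om_1=i$ and $\tau_1=j$. By symmetry we may assume that $|\psi'(\xi)|\le|\phi'(\xi)|$. By \eqref{koebe}, $d(\psi(\xi),\phi(\xi))\preceq\e|\phi'(\xi)|$. If $\e$ is small enough, independently of the branches, the last line of \eqref{koebe} gives $\psi(\xi)\in\phi(B(\xi,\rho))$. But $\psi(\xi)\in f_j^{-1}(J)$ by \eqref{bss}. So $f_\om(\psi(\xi))\in Z\cap B(\xi,\rho)$, a contradiction. Thus the open set condition holds with $U$. From now on $\e$ is fixed.

We claim that for $x\in U$ and $0<r\le1$, the set $U\cap B(x,r)$ contains a ball of radius $\succeq r$. Write $x=\phi(w)$, where $w\in B$ and $\phi$ is an inverse branch of an element of $G^*$. If $d(x,\phi(\xi))<r/2$, the claim follows from Lemma~\ref{l:blow}(b), applied to the ball $B(\phi(\xi),r/2)$, the point $y=\xi$ and the radius $\e\rho$. Otherwise $r\preceq|\phi'(\xi)|$ by \eqref{koebe}. Put $t=c'r/|\phi'(\xi)|$, with a constant $c'>0$ so small that $t\le\e\rho$ and $\phi(B\cap B(w,t))\subset B(x,r)$. The set $B\cap B(w,t)$ contains a ball of radius $t/3$. By \eqref{koebe}, the image of that ball under $\phi$ contains a ball of radius $\succeq r$. The claim is proved.

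For $x\in\overline U$, apply the claim with radius $r/2$ at a point of $U\cap B(x,r/2)$. This gives $l_2(U\cap B(x,r))\succeq r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(d)}]
Proposition~\ref{p:suff} is (i)$\Rightarrow$(ii). Under (ii) the series $S_G$ and $T_f$ coincide, so items (a) and (c) give $s=s_0(G)=h$ and (iii). The implications (iii)$\Rightarrow$(iv) and (v)$\Rightarrow$(i) are clear, and (iv)$\Rightarrow$(v) is Proposition~\ref{p:nec}.
\end{proof}

\section{Conformal Measures; Existence and Uniqueness}\label{s:conf}

In this section and the next one, the conditions of Theorem~\ref{main}(d) are assumed. We use the description
\begin{equation}\label{Jtf}
J(\tf)=\{(\om,z):f_{\om|_n}(z)\in J\text{ for all }n\ge0\}
\end{equation}
(compare \cite[Proposition 3.2]{S1}). The inclusion $\subset$ holds because the right side is closed, and $(f_{\om|_n})$ is normal near $z$ as soon as the orbit of $z$ enters $F(G)$. Conversely, if the orbit stays in $J$, then Theorem~\ref{t:shrink} shows that $(f_{\om|_n})$ is not equicontinuous at $z$. By \eqref{bss} and \eqref{Jtf}, the set $J(\tf)$ is completely invariant and $p_2(J(\tf))=J$. In particular
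\begin{equation}\label{cyl}
\tf^{|\om|}\bigl(([\om]\times W)\cap J(\tf)\bigr)=(\Sg\times f_\om(W))\cap J(\tf).
\end{equation}
Splitting a Borel set $A$ into finitely many sets on which $\tf^n$ is injective, we see that every $h$-conformal measure $\tilde\nu$ satisfies
\begin{equation}\label{image}
\tilde\nu(\tf^n(A))\le\int_A|(\tf^n)'|^h\,d\tilde\nu.
\end{equation}

Let $m_h$ be the normalization of $\Hm^h|_J$, and put $\mh(A)=m_h(p_2(A))$ for Borel sets $A\subset J(\tf)$. (The set $p_2(A)$ is analytic, hence measurable.)

\begin{lem}\label{l:conf}
The set function $\mh$ is an $h$-conformal measure. If $\mh(A)>0$, then $\sup_n\mh(\tf^n(A))=1$. In particular $\mh$ is ergodic.
\end{lem}

\begin{proof}
The set $U$ of condition (v) contains a ball centered in $J$ together with all its pull-backs. So $\Hm^h(J\setminus U)=0$ by Lemma~\ref{l:dens}(b). Preimages of $\Hm^h$-null sets under rational maps are null. For $i\ne j$ we have
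\[
f_i^{-1}(J)\cap f_j^{-1}(J)\subset f_i^{-1}(J\setminus U)\cup f_j^{-1}(J\setminus U),
\]
so this intersection and all its preimages under $G^*$ are null. By \eqref{Jtf}, almost every point of $J$ thus has exactly one $p_2$-preimage in $J(\tf)$. Hence $\mh$ is a probability measure with projection $m_h$. If $A\subset[i]\times\oc$ and $f_i$ is injective on $p_2(A)$, the change of variables formula for Hausdorff measure gives
\[
\mh(\tf(A))=m_h(f_i(p_2(A)))=\int_{p_2(A)}|f_i'|^h\,dm_h=\int_A|\tf'|^h\,d\mh.
\]
Every Borel set is a finite disjoint union of sets of this kind, and conformality follows.

Let $\mh(A)>0$, and let $x\in J$ be a Lebesgue density point of $p_2(A)$ for $m_h$. Take $\om$ and $W\subset B(x,r)$ from Lemma~\ref{l:blow}. By \eqref{cyl} and \eqref{image},
\[
\mh\bigl(J(\tf)\setminus\tf^{|\om|}(A)\bigr)\le(cr)^{-h}\,m_h\bigl(B(x,r)\setminus p_2(A)\bigr).
\]
Since $m_h(B(x,r))\preceq r^h$, the right side tends to $0$ with $r$.
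\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(e)}]
Let $\tilde\nu$ be $h$-conformal. By \eqref{cyl} and \eqref{image}, its projection $\nu$ is $h$-subconformal. Lemma~\ref{l:dens}(c) gives $\nu\preceq m_h$, and so $\tilde\nu(A)\le\nu(p_2(A))\preceq\mh(A)$. Let $v=d\tilde\nu/d\mh$. Whenever $\tf|_A$ is injective,
\[
\int_A(v\circ\tf)\,|\tf'|^h\,d\mh=\tilde\nu(\tf(A))=\int_Av\,|\tf'|^h\,d\mh.
\]
As $\tf'\ne0$ almost everywhere, $v\circ\tf=v$ almost everywhere. By ergodicity $\tilde\nu=\mh$.

The measure $\Pi^h|_J$ is comparable to $m_h$ and obeys the same change of variables formula. So its normalization lifts in the same way to an $h$-conformal measure, and therefore equals $m_h$.
\end{proof}

\section{Invariant Measures and Decay of Correlations}\label{s:inv}

Let $X$ be the set of those $(\om,y)\in\Sg\times J$ for which $y$ is not a critical value of any element of $G$. Then $\tf^{-1}(X)\subset X$, and $\mh(X)=1$ because $m_h$ has no atoms. For a function $v$ on $X$ put
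\[
\cL v(p)=\sum_{\tf(p')=p}|\tf'(p')|^{-h}\,v(p')\qquad(p\in X).
\]
By conformality, $\int\psi\,\cL v\,d\mh=\int(\psi\circ\tf)\,v\,d\mh$ for bounded $\psi$ and integrable $v$. So $\cL$ induces a positive, integral-preserving contraction of $L^1(\mh)$. The norm of this space is denoted by $\|\cdot\|_1$.

Fix $\alpha\in(0,1]$ and a base ball $B(\xi,\rho)$. Put $Y=\Sg\times(J\cap B(\xi,\rho))\subset X$, and fix $p_0\in\Sg\times\{\xi\}$. Let $\cW$ be the set of functions $w:\Sg\times J\to[1/2,1]$ satisfying $|\log w(p)-\log w(p')|\le d(p,p')^\alpha$. Let $\cC$ be the set of all functions on $X$ of the form
\begin{equation}\label{cone}
v=\cL^nF,\qquad F=\prod_{k=0}^nw_k\circ\tf^k,\qquad n\ge0,\quad w_0,\dots,w_n\in\cW.
\end{equation}
Each $v\in\cC$ is positive and has $\|v\|_1\le1$. Moreover $w\,\cL v\in\cC$ for all $w\in\cW$, and in particular $\cL v\in\cC$.

\begin{lem}\label{l:harn}
The following hold uniformly in $v\in\cC$.
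\begin{itemize}
\item[(a)] $|\log v(p)-\log v(p')|\preceq d(p,p')^\alpha$ for $p,p'\in Y$.
\item[(b)] $\|v\|_1\preceq\cL^qv(p_0)$, where $q$ comes from Lemma~\ref{l:exact}.
\end{itemize}
\end{lem}

\begin{proof}
Write $v$ as in \eqref{cone}. On $Y$ it is the sum of the terms $|\phi'(y)|^hF(\tau\om,\phi(y))$, where $|\tau|=n$ and $\phi$ is an inverse branch of $f_\tau$. By \eqref{koebe}, the map $(\om,y)\mapsto\tf^k(\tau\om,\phi(y))$ has Lipschitz constant $\preceq\lambda^{n-k}$ on $Y$. Summing a geometric series and using \eqref{koebe} once more, we see that each term satisfies the estimate in (a) with a uniform constant. Hence so does their sum.

To prove (b), let $p=(\om,y)\in X$. Then
\[
\int_{\Sg\times B(y,R)}v\,d\mh=\sum_{|\tau|=n}\sum_V\int_{[\tau]\times V}F\,d\mh,
\]
where $V$ runs over the components of $f_\tau^{-1}(B(y,R))$. In each $V$ choose a point $x_V$ with $f_\tau(x_V)=y$. By Theorem~\ref{t:shrink}, the set $\tf^k([\tau]\times V)$ has diameter at most $C_0\lambda^{n-k}$. Therefore $F\preceq F(\tau\om,x_V)$ on $[\tau]\times(V\cap J)$. By regularity of $J$ and Lemma~\ref{l:dist}(a),
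\[
\mh([\tau]\times V)\le m_h(V)\preceq(\diam V)^h\preceq|f_\tau'(x_V)|^{-h}.
\]
It follows that $\int_{\Sg\times B(y,R)}v\,d\mh\preceq\cL^nF(p)=v(p)$. By Lemma~\ref{l:exact}, the balls $B(p_2(p),R)$, $p\in\tf^{-q}(p_0)$, cover $J$. Thus
\[
\|v\|_1\preceq\sum_{p\in\tf^{-q}(p_0)}v(p)\le L^{qh}\,\cL^qv(p_0).\qedhere
\]
\end{proof}

Fix a Lipschitz function $\chi:\Sg\times J\to[0,1]$ which vanishes off $Y$ and has $\|\chi\|_1>0$. For $\e>0$ define, on the space of all real functions on $X$, a linear functional $\ell$ and a linear operator $\cR$ by
\[
\ell(v)=\e\,\cL v(p_0),\qquad \cR v=\cL v-\ell(v)\chi.
\]

\begin{lem}\label{l:split}
If $\e$ is small enough, there is $\theta_0\in(0,1)$ such that $\|\cR^nv\|_1+|\ell(\cR^nv)|\preceq\theta_0^n$, uniformly in $v\in\cC$ and $n\ge0$.
\end{lem}

\begin{proof}
For $v\in\cC$ we have $\cR v=w\,\cL v$, where $w=1-\e\chi\,\cL v(p_0)/\cL v$ on $Y$ and $w=1$ off $Y$. By Lemma~\ref{l:harn}(a), the functions $\cL v(p_0)/\cL v$ have uniformly bounded $\alpha$-H\"older norms on $Y$. Since $\chi$ is Lipschitz and vanishes off $Y$, their products with $\chi$, extended by zero, have uniformly bounded $\alpha$-H\"older norms on $\Sg\times J$. So we can fix $\e$, independently of $v$, such that $w\in\cW$.

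Then $\cR(\cC)\subset\cC$, and by induction $\cR^kv\ge2^{-k}\cL^kv$ for $v\in\cC$. Also
\begin{equation}\label{loss}
\|\cR v\|_1=\|v\|_1-\ell(v)\|\chi\|_1,\qquad \ell(v)\ge0\qquad(v\in\cC).
\end{equation}
By Lemma~\ref{l:harn}(b), there is therefore a constant $c_2\in(0,1)$ with
\[
\|\cR^qv\|_1\le\|v\|_1-\e\,2^{1-q}\cL^qv(p_0)\|\chi\|_1\le(1-c_2)\|v\|_1\qquad(v\in\cC).
\]
Iteration gives the bound on $\|\cR^nv\|_1$. Finally, \eqref{loss} gives $0\le\ell(\cR^nv)\le\|\cR^nv\|_1/\|\chi\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(f)} and \textup{(g)}]
Telescoping $\cL^n-\cR^n$, we obtain the renewal equation
\begin{equation}\label{renew}
\cL^nv=\cR^nv+\sum_{k=1}^n\ell(\cR^{k-1}v)\,\cL^{n-k}\chi.
\end{equation}
Both $1$ and $1-\e'\chi$, for small $\e'>0$, belong to $\cC$. By linearity, the estimate of Lemma~\ref{l:split} holds also for $v=\chi$. For $|\zeta|<1$ put $\Phi(\zeta)=\sum_{n\ge0}\zeta^n\cL^n\chi$, a holomorphic function with values in the complex space $L^1(\mh)$. By \eqref{renew},
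\[
\Bigl(1-\sum_{k\ge1}\ell(\cR^{k-1}\chi)\zeta^k\Bigr)\Phi(\zeta)=\sum_{n\ge0}\zeta^n\cR^n\chi.
\]
The two series displayed here converge for $|\zeta|<1/\theta_0$, and the scalar factor equals $1$ at $\zeta=0$. So $\Phi$ extends meromorphically to that disk. As $\|\Phi(\zeta)\|_1\le(1-|\zeta|)^{-1}$ for $|\zeta|<1$, its finitely many poles on the unit circle are simple. Subtracting their principal parts and using Cauchy's estimates, we find $\theta_1\in(\theta_0,1)$, finitely many distinct unimodular numbers $\gamma_j$, and functions $e_j\in L^1(\mh)$, such that
\begin{equation}\label{periph}
\Bigl\|\cL^n\chi-\sum_j\gamma_j^ne_j\Bigr\|_1\preceq\theta_1^n.
\end{equation}

In particular, the Ces\`aro averages of $\cL^n\chi/\|\chi\|_1$ converge in $L^1(\mh)$. Their limit $\eta$ is non-negative, has integral $1$, and satisfies $\cL\eta=\eta$. So $\muh=\eta\,\mh$ is an invariant probability measure. Since $\eta\circ\tf\ge|\tf'|^{-h}\eta$ almost everywhere, the set $\{\eta>0\}$ is forward invariant up to a null set. By Lemma~\ref{l:conf} it has full measure. Thus $\muh$ is equivalent to $\mh$.

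Suppose that $\muh(A)>0$ and that, for every $n$, $A=\tf^{-n}(A_n)$ with a Borel set $A_n$. Then $\muh(A)=\muh(A_n)\ge\muh(\tf^n(A))$ for all $n$, and Lemma~\ref{l:conf} gives $\muh(A)=1$. So $\muh$ is exact. Being ergodic, it is the only invariant probability measure absolutely continuous with respect to $\mh$. This proves (f).

By exactness and the reverse martingale convergence theorem, $\cL^n\chi\to\|\chi\|_1\eta$ in $L^1(\mh)$. Hence the terms of \eqref{periph} with $\gamma_j\neq1$ vanish, and $\bigl\|\cL^n\chi-\|\chi\|_1\eta\bigr\|_1\preceq\theta_1^n$. Fix $\theta\in(\theta_1,1)$. By \eqref{renew} and Lemma~\ref{l:split}, for $v\in\cC$ the sequence $\cL^nv$ converges at the rate $\theta^n$ to a multiple of $\eta$. Integration identifies the multiple, and we get
\[
\Bigl\|\cL^nv-\eta\int v\,d\mh\Bigr\|_1\preceq\theta^n\qquad\text{uniformly in }v\in\cC.
\]
In particular $\cL^k1\to\eta$. Taking $v=w\,\cL^k1\in\cC$ and letting $k\to\infty$, we obtain
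\begin{equation}\label{decay}
\Bigl\|\cL^n(w\eta)-\eta\int w\,d\muh\Bigr\|_1\preceq\theta^n\qquad\text{uniformly in }w\in\cW.
\end{equation}

Let $\|\varphi\|_\alpha\le1$. Extend $\varphi$ to $\Sg\times J$ without increasing its supremum norm or its H\"older constant. Then $(3+\varphi)/4\in\cW$, so \eqref{decay} holds with $\varphi$ in place of $w$. Multiplying by $\psi$ and integrating gives the correlation estimate in (g).

Finally, let $\int\varphi\,d\muh=0$. The operator $\mathcal Q\varphi=\cL(\varphi\eta)/\eta$ is the adjoint of composition with $\tf$ in $L^2(\muh)$, and it does not increase supremum norms. Hence
\[
\|\mathcal Q^n\varphi\|_{L^2(\muh)}^2\le\|\varphi\|_\infty\|\cL^n(\varphi\eta)\|_1\preceq\theta^n.
\]
By Gordin's theorem \cite{Go}, ergodicity and the summability of $\|\mathcal Q^n\varphi\|_{L^2(\muh)}$ imply that $n^{-1/2}\sum_{k<n}\varphi\circ\tf^k$ converges in distribution to a centered normal law, possibly degenerate.
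\end{proof}

\section{Examples}\label{s:ex}

In this section $D(z,r)$ is a Euclidean disk and $\Delta=D(0,2)$. Consider the polynomials
\begin{gather*}
f_1(z)=5z,\qquad f_2(z)=5z-1,\qquad f_3(z)=5z-5,\\
f_4(z)=100(z-i)^2,\qquad f_5(z)=100(z+i)^2+i.
\end{gather*}
All the sets $f_j^{-1}(\overline\Delta)$ lie in $\overline{D(0,7/5)}$. So any semigroup generated by some of these maps has its Julia set in that closed disk. Its M\"obius elements have the form $5^nz-k$ with $n\ge1$, and are loxodromic. Pull-backs of disks contained in $\Delta$ are simply connected subsets of $\Delta$.

\begin{ex}
Let $G=\langle f_1,f_2,f_3,f_4\rangle$. The repelling fixed point $0$ of $f_1$ lies in $J$, and hence so does the critical point $i$ of $f_4$. The upper half $\Delta^+=\Delta\cap\{\operatorname{Im}z>0\}$ is backward invariant under the generators. It contains $f_4^{-1}(\Delta)\subset D(i,1/7)$, and it does not contain $0$, the only finite critical value of the generators. So when a disk in $\Delta$ is pulled back, only the first use of $f_4$ can be ramified. Thus $(*)$ holds with $N=2$.

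Every generating set of $G$ contains $f_1,f_2,f_3$, and $f_1\circ f_2=f_3\circ f_1$. Therefore no system of generators satisfies the open set condition.

We now check weak separation. Let $H$ consist of the identity and the affine elements of $G$, and let $O=D(3i/2,1/10)$. For $a(z)=5^nz-k$ in $H$ we have $k\in\mathbb Z$ and
\[
a^{-1}(O)=5^{-n}D(k+3i/2,1/10),\qquad (f_4\circ a)^{-1}(\Delta)\subset5^{-n}D(k+i,1/7).
\]
So the sets $a^{-1}(O)$ and $(f_4\circ a)^{-1}(\Delta)$, $a\in H$, are pairwise disjoint subsets of $\Delta$. Each $g\in G^*$ can be written as $a_0\circ(f_4\circ a_1)\circ\dots\circ(f_4\circ a_l)$, with $l\ge0$ and $a_j\in H$. A point of $g^{-1}(O)$ determines these factors one by one, starting from the right. Hence the sets $g^{-1}(O)$, $g\in G^*$, are pairwise disjoint. By Montel's theorem and compactness, there are $g_1,\dots,g_k\in G$ such that $O'=\bigcup_jg_j^{-1}(O)$ meets every ball $B(y,R)$, $y\in J$. By \eqref{fin}, no point lies in more than $\sum_j\deg g_j$ of the sets $g^{-1}(O')$. Lemma~\ref{l:area} now gives the weak separation condition.

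By Theorem~\ref{main}(c), $J$ is $s_0(G)$-regular. By Theorem~\ref{main}(d), $\Hm^h(J)=0$. Consequently $\HD(J)=s_0(G)<h$.
\end{ex}

\begin{ex}
Let $G=\langle f_1,f_4,f_5\rangle$. The open set condition holds with $U=\Delta$. We have $f_5(-i)=i$, $f_4(i)=0$ and $f_1(0)=0$. All other images of $0$ and $i$ under the three generators lie outside $\Delta$, and never return to it. So when a disk in $\Delta$ is pulled back, a step by $f_4$ can be ramified only if all earlier steps used $f_1$, and a step by $f_5$ only if no earlier step used $f_5$. Thus $(*)$ holds with $N=4$, and Theorem~\ref{main}(g) applies. The critical point $i\in J$ of $f_4$, whose image also lies in $J$, is a critical value of $f_5$. So $G$ is not totally non-recurrent, and hence not finely non-recurrent, in the sense of \cite{ASU}.
\end{ex}

\end{document}
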